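\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UH}{\mathbb H}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{Discs covered by self-inversive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C10, 30C25 and 42A05}
\keywords{Self-inversive polynomials; covering theorems; trigonometric polynomials with real zeros; level sets}

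\begin{document}

\begin{abstract}
Let $P(z)=\sum a_kz^k$ be a self-inversive polynomial. We show that the image of the unit disc under $P$ contains a disc of radius $\max_k|a_k|$, and we determine when it contains no larger one. This solves a problem of Sheil-Small (Problem 4.24 in Hayman's collection). The proof includes a sharp one-sided bound for the value distribution of trigonometric polynomials with only real zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $P(z)=\sum_{k=0}^n a_kz^k$ be a nonconstant complex polynomial, and let $\D$ be the open unit disc. We call $P$ \emph{self-inversive} if
\begin{equation}\label{eq:functional}
    P(z)=\epsilon\, z^n\,\overline{P(1/\bar z)}
\end{equation}
for some constant $\epsilon$ with $|\epsilon|=1$. When $a_0a_n\ne0$, this says that the zeros of $P$, with multiplicity, are symmetric about the unit circle. We also allow $a_0=a_n=0$. In either case $|a_k|=|a_{n-k}|$ for all $k$. We will compare the three quantities
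\[
    A:=\max_{0\le k\le n}|a_k|,\qquad
    M:=\max_{|z|=1}|P(z)|,\qquad
    \sigma:=\Bigl(\,\sum_{k=1}^{n-1}|a_k|^2\Bigr)^{1/2}
\]
with the largest radius $\rho(P)$ of an open disc contained in $P(\D)$. A largest radius exists because $P(\D)$ is bounded and open.

Sheil-Small asked whether $P(\D)$ must contain a disc of radius $A$. The question is Problem 4.24 in \emph{Research Problems in Function Theory} \cite{HL}. We answer it affirmatively and find all the extremal polynomials.

\begin{theorem}\label{thm:main}
    Every self-inversive polynomial $P$ satisfies $\rho(P)\ge A$. Equality holds if and only if either $P(z)=a_0+a_nz^n$, or $n=2m$ and $P(z)=a_0+a_mz^m+a_nz^n$ with $|a_m|\ge 2|a_0|$.
\end{theorem}

The problem splits according to whether $P$ has a zero off the unit circle. If it does, then a single disc accounts for all the inner coefficients together.

\begin{theorem}\label{thm:radius}
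    Let $P$ be a self-inversive polynomial.
    \begin{enumerate}
        \item If $P$ has a zero off the unit circle, then $\rho(P)\ge\max(\sigma,M/2)$.
        \item If all the zeros of $P$ lie on the unit circle, then $\rho(P)=M/2$.
    \end{enumerate}
\end{theorem}

In the second case it remains to bound the coefficients by $M/2$. We obtain this from the next theorem. Throughout, $\mean{f}:=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,d\theta$.

\begin{theorem}\label{thm:level}
    Let $T$ be a real trigonometric polynomial of degree $m\ge1$ with only real zeros, and let $L>0$ satisfy $T\le L$ on $\R$. Then for every nondecreasing function $\Phi:\R\to\R$,
    \begin{equation}\label{eq:domination}
        \mean{\Phi(T(\theta))}\le\mean{\Phi(L\cos^2\theta)}.
    \end{equation}
    In particular, for $0\le\lambda\le1$ the set $\{\theta\in[0,2\pi):T(\theta)>\lambda L\}$ has measure at most $4\arccos\sqrt\lambda$. Moreover $\mean T\le L/2$, with equality if and only if $T(\theta)=\frac L2\bigl(1+\cos(m\theta+\gamma)\bigr)$ for some $\gamma\in\R$.
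\end{theorem}

Some comments on these theorems are in order.

\begin{remark}
    The symmetry \eqref{eq:functional} cannot be dropped, even if one ignores the constant term. For $\pi/4<r<1$, the Taylor polynomials of $\operatorname{artanh}(rz)$ of high degree have $a_1=r$, but they map $\D$ into the strip $|\im w|<\pi/4$.
\end{remark}

\begin{remark}
    We know of no earlier solution of Sheil-Small's problem. The closest work concerns polynomials with all their zeros on the unit circle. For these, Saff and Sheil-Small \cite{SS} proved
    \begin{equation}\label{eq:SS}
        \mean{|P(e^{i\theta})|^p}\le (M/2)^p\mean{|1+e^{i\theta}|^p}\qquad(p>0).
    \end{equation}
    The case $p=1$ settled a conjecture of Erd\H os, which Kristiansen \cite{K1} also proved. The bound $|a_k|\le M/2$ for $k\ne n/2$ appears in \cite{SS} and in the work of O'Hara and Rodriguez \cite{OR}. The same bound for $k=n/2$ became known as the \emph{middle coefficient conjecture}, and \cite{OR} contains the case $|a_{n/2}|\le2|a_n|$. We recall a full proof being attributed to Kristiansen \cite{K2}, but have not been able to consult that paper; the more recent account \cite{JS} presents the statement as a conjecture. We therefore claim no priority for the middle coefficient bound itself. It is proved here independently. For background on self-inversive polynomials, see \cite{SheilSmall}.

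    Our results go beyond this work in the following ways.
    \begin{enumerate}
        \item Theorem \ref{thm:main} makes no assumption on the location of the zeros. By Theorem \ref{thm:radius}(2), the coefficient bounds just mentioned, including the middle one, are its special case in which all zeros lie on the circle.
        \item The bound $\rho(P)\ge M/2$, and with it Theorem \ref{thm:radius}(2), follows from Laguerre's classical theorem on polar derivatives (see \cite{deBruijn}). Since $A$ can be arbitrarily close to $M$, it yields only $\rho(P)\ge A/2$ in general. The new part of Theorem \ref{thm:radius} is the bound $\rho(P)\ge\sigma$. When $P$ has a zero off the circle, this gives $\rho(P)\ge\sqrt2\,|a_k|$ for $k\notin\{0,n/2,n\}$, which is more than the problem asks for.
        \item For $T=|P|^2$, Theorem \ref{thm:level} gives \eqref{eq:SS}, and the case $T\ge0$ is essentially contained in the argument of \cite{SS}. Theorem \ref{thm:level} also allows $T$ to change sign, requires only an upper bound on $T$, and is sharp at every level. For such $T$, \eqref{eq:SS} gives only $\mean T\le\frac2\pi\max|T|$.
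    \end{enumerate}
\end{remark}

\begin{remark}
    Theorems \ref{thm:radius} and \ref{thm:level} are sharp in the following respects.
    \begin{enumerate}
        \item The trinomials in Theorem \ref{thm:main} with $|a_m|>2|a_0|$ have no zeros on the circle and satisfy $\rho(P)=\sigma$.
        \item The hypothesis of Theorem \ref{thm:radius}(1) is needed, since $P(z)=(1+z)^3$ has $\rho(P)=4<3\sqrt2=\sigma$.
        \item For $T(\theta)=\frac L2(1+\cos m\theta)$, equality holds in \eqref{eq:domination} for every $\Phi$.
    \end{enumerate}
\end{remark}

\begin{remark}
    We leave open whether \eqref{eq:SS} holds for all self-inversive polynomials once $M/2$ is replaced by $\rho(P)$. For $p=2$ this would say that $\sum_{k=0}^n|a_k|^2\le2\rho(P)^2$. Theorem \ref{thm:radius} and \eqref{eq:M-lower} below give this with $5/2$ in place of $2$.
\end{remark}

The paper is organized as follows. In Section \ref{sec:image}, we describe $P(\D)$ in terms of a real-valued function $h$. In Section \ref{sec:discs}, two lower bounds for $h$ produce two explicit discs. In Section \ref{sec:argument}, we bound the argument of a Cauchy transform attached to a trigonometric polynomial with real zeros. Section \ref{sec:proof-level} then proves Theorem \ref{thm:level}, and Section \ref{sec:proof-main} proves Theorems \ref{thm:main} and \ref{thm:radius}.

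\section{A description of the image}\label{sec:image}

Multiplying $P$ by a square root of $\bar\epsilon$ rotates $P(\D)$ and preserves each $|a_k|$. So from now on we assume $\epsilon=1$, that is,
\begin{equation}\label{eq:normalized}
    a_{n-k}=\overline{a_k}\quad(0\le k\le n),\qquad\text{and hence}\qquad P(z)=z^n\overline{P(z)}\quad(|z|=1).
\end{equation}
For $\phi\in\R$, let $z_1,\dots,z_n$ be the solutions of $z^n=e^{2i\phi}$, and put
\[
    x_j:=e^{-i\phi}P(z_j),\qquad h(\phi):=\max_{1\le j\le n}x_j.
\]
The numbers $x_j$ are real by \eqref{eq:normalized}.

Since $e^{-in\theta/2}P(e^{i\theta})$ is real, the curve $\theta\mapsto P(e^{i\theta})$ always turns counterclockwise about the origin. Its crossings of a ray therefore cannot cancel in a winding number, and only the outermost crossing matters. The following proposition makes this precise. It is closely related to interlacing criteria for zeros on the unit circle, in which the values at roots of unity play the same role (see, for example, \cite{MR}).

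\begin{proposition}\label{prop:image}
    For $r>0$ and $\phi\in\R$, we have $re^{i\phi}\in P(\D)$ if and only if $r<h(\phi)$. Moreover, $0\in P(\D)$ if and only if $P$ has a zero off the unit circle.
\end{proposition}

\begin{proof}
    The second statement follows from \eqref{eq:functional}. For the first, note that $re^{i\phi}\in P(\D)$ if and only if
    \[
        F(z):=\frac{r-e^{-i\phi}P(z)}{1-e^{-2i\phi}z^n}
    \]
    has a zero in $\D$. The function $F$ is finite at infinity and has at most simple poles at the $z_j$, with residues $-(r-x_j)z_j/n$. Hence
    \begin{equation}\label{eq:partial-fractions}
        F(z)=\kappa+\frac1{2n}\sum_{j=1}^n(r-x_j)\,\frac{z_j+z}{z_j-z}
    \end{equation}
    for a constant $\kappa$. The sum takes opposite values at $0$ and $\infty$, so
    \[
        2\kappa=F(0)+F(\infty)=r-e^{-i\phi}a_0+e^{i\phi}\overline{a_0}.
    \]
    Thus $\re\kappa=r/2$. Also, $(z_j+z)/(z_j-z)$ has positive real part in $\D$ and is purely imaginary on the unit circle.

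    If $r\ge h(\phi)$, then \eqref{eq:partial-fractions} gives $\re F\ge r/2$ in $\D$, so $F$ has no zero there.

    Now let $r<x_j$ for some $j$, and suppose that $F$ has no zero in $\D$. By \eqref{eq:partial-fractions}, $\re F=r/2$ at every point of the unit circle other than the poles of $F$. So $1/F$ is holomorphic on $\overline\D$ and has nonnegative real part on the circle. By the minimum principle, $\re(1/F)\ge0$ in $\D$, and hence $\re F\ge0$ in $\D$. But \eqref{eq:partial-fractions} shows that $\re F(tz_j)\to-\infty$ as $t\to1^-$, a contradiction.
\end{proof}

\section{Two explicit discs}\label{sec:discs}

Any weighted average of $x_1,\dots,x_n$ is a lower bound for $h(\phi)$. We use two choices of weights. Both averages are computed from the identity
\begin{equation}\label{eq:orthogonality}
    \frac1n\sum_{j=1}^n z_j^{\,s}=
    \begin{cases}
        e^{2i\phi s/n}&\text{if } n\mid s,\\
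        0&\text{otherwise,}
    \end{cases}
    \qquad s\in\mathbb Z.
\end{equation}

\subsection{A disc with the origin on its boundary}

The first disc is the one supplied by Laguerre's theorem. We include a short proof.

\begin{lemma}\label{lem:first-disc}
    The set $P(\D)$ contains an open disc of radius $M/2$.
\end{lemma}

\begin{proof}
    Choose $\zeta$ with $|\zeta|=1$ and $|P(\zeta)|=M$, and put $q:=\sum_{k=0}^n(1-k/n)a_k\zeta^k$. By \eqref{eq:normalized},
    \[
        \bar q=\sum_{k=0}^n\frac kn\,a_k\zeta^{k-n}.
    \]
    Thus $P(\zeta)=q+\zeta^n\bar q$, and so $|q|\ge M/2$. The weights
    \[
        \lambda_j:=\frac1{n^2}\Bigl|\sum_{l=0}^{n-1}(z_j/\zeta)^l\Bigr|^2
        =\frac1n\sum_{|l|\le n}\Bigl(1-\frac{|l|}n\Bigr)(z_j/\zeta)^l
    \]
    are nonnegative, and \eqref{eq:orthogonality} gives
    \[
        \sum_{j=1}^n\lambda_jz_j^{\,k}=\Bigl(1-\frac kn\Bigr)\zeta^k+\frac kn\,\zeta^{k-n}e^{2i\phi}\qquad(0\le k\le n).
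    \]
    In particular $\sum_j\lambda_j=1$, and for every $\phi$ we obtain
    \[
        h(\phi)\ge\sum_{j=1}^n\lambda_jx_j=e^{-i\phi}\bigl(q+e^{2i\phi}\bar q\bigr)=2\re(qe^{-i\phi}).
    \]
    The disc $|w-q|<|q|$ consists of the points $re^{i\phi}$ with $0<r<2\re(qe^{-i\phi})$. It therefore lies in $P(\D)$ by Proposition \ref{prop:image}.
\end{proof}

\subsection{A disc determined by three moments}

Let $P_0(z):=\sum_{k=1}^{n-1}a_kz^k$, and let $b$ be the coefficient of $z^n$ in $P_0(z)^3$. Define the real numbers
\begin{equation}\label{eq:y}
    y_j:=e^{-i\phi}P_0(z_j)=x_j-2\re(a_0e^{-i\phi}).
\end{equation}

\begin{lemma}\label{lem:moments}
    For every $\phi\in\R$,
    \[
        \frac1n\sum_{j=1}^n y_j=0,\qquad
        \frac1n\sum_{j=1}^n y_j^2=\sigma^2,\qquad
        \frac1n\sum_{j=1}^n y_j^3=2\re(be^{-i\phi}).
    \]
\end{lemma}

\begin{proof}
    By \eqref{eq:orthogonality}, only the terms of $P_0^{\,d}$ with exponent divisible by $n$ contribute to $\sum_jy_j^d$. All exponents in $P_0^{\,d}$ lie strictly between $0$ and $dn$. For $d=1$ no term contributes. For $d=2$ only $z^n$ contributes, and its coefficient is $\sum_{k=1}^{n-1}a_ka_{n-k}=\sigma^2$. For $d=3$ the terms $z^n$ and $z^{2n}$ contribute. Their coefficients are $b$ and $\bar b$ by \eqref{eq:normalized}, so the average is $e^{-3i\phi}(be^{2i\phi}+\bar be^{4i\phi})$.
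\end{proof}

Choosing $\phi$ with $a_0e^{-i\phi}=|a_0|$, we deduce that
\begin{equation}\label{eq:M-lower}
    M^2\ge\frac1n\sum_{j=1}^nx_j^2=\sigma^2+4|a_0|^2.
\end{equation}

The third moment in Lemma \ref{lem:moments} is a linear combination of $\cos\phi$ and $\sin\phi$. For this reason it affects the center of the next disc but not its radius.

\begin{proposition}\label{prop:second-disc}
    Suppose that $\sigma>0$, and let $c:=2a_0+b/\sigma^2$. Then every $w\ne0$ with $|w-c|<\sigma$ lies in $P(\D)$.
\end{proposition}

\begin{proof}
    Write $w=re^{i\phi}$ with $r>0$, and let $Y:=\max_jy_j$. By Lemma \ref{lem:moments},
    \[
        0\le\frac1n\sum_{j=1}^n(Y-y_j)(y_j+\sigma)^2=2\sigma^2Y-2\re(be^{-i\phi})-2\sigma^3.
    \]
    Together with \eqref{eq:y}, this gives
    \[
        h(\phi)=Y+2\re(a_0e^{-i\phi})\ge\sigma+\re(ce^{-i\phi}).
    \]
    On the other hand, $r-\re(ce^{-i\phi})=\re\bigl((w-c)e^{-i\phi}\bigr)<\sigma$. Hence $r<h(\phi)$, and Proposition \ref{prop:image} applies.
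\end{proof}

\section{Bounds on the argument of a Cauchy transform}\label{sec:argument}

In this section and the next, $T$ and $L$ are as in Theorem \ref{thm:level}, and $C(\theta):=L\cos^2\theta$. Let $J:=[\min T,L]$. Since $T$ vanishes somewhere on $\R$, the interval $J$ contains $0$ and the ranges of both $T$ and $C$. For $w\in\C\setminus J$, define
\[
    g_T(w):=\mean{\frac w{w-T}},\qquad
    g_C(w):=\mean{\frac w{w-C}}=\sqrt{\frac w{w-L}},
\]
with the principal square root. (The last formula is an elementary integral for $w>L$, and extends by analytic continuation.) Both functions are holomorphic at infinity, where
\begin{equation}\label{eq:expansion}
    g_T(w)=1+\frac{\mean T}w+O(|w|^{-2}),\qquad g_C(w)=1+\frac L{2w}+O(|w|^{-2}).
\end{equation}
We will compare their arguments in the upper half-plane $\UH$. The first step uses the reality of the zeros of $T$.

\begin{lemma}\label{lem:positive}
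    We have $\re g_T(w)>0$ for all $w\in\C\setminus J$.
\end{lemma}

\begin{proof}
    Since $T$ has degree $m$ and only real zeros, we can write $T(\theta)=R(e^{i\theta})$, where
    \begin{equation}\label{eq:R}
        R(z)=\alpha z^{-m}\prod_{j=1}^{2m}(z-\zeta_j),\qquad \alpha\ne0,\quad|\zeta_j|=1.
    \end{equation}
    For $0<|z|<1$ this gives
    \begin{equation}\label{eq:log-derivative}
        \re\Bigl(-\frac{zR'(z)}{R(z)}\Bigr)=\frac12\sum_{j=1}^{2m}\re\frac{\zeta_j+z}{\zeta_j-z}>0.
    \end{equation}
    On the unit circle, $R-w$ takes values in the segment $J-w$, which misses the origin. So its winding number is zero. As $R$ has a pole of order $m$ at $0$, the equation $R(z)=w$ has exactly $m\ge1$ solutions in $\D$. They are simple by \eqref{eq:log-derivative}. The integrand below is regular at $z=0$, so the residue theorem gives
    \[
        g_T(w)=\frac1{2\pi i}\oint_{|z|=1}\frac w{w-R(z)}\,\frac{dz}z
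        =\sum_{\substack{z\in\D\\R(z)=w}}\Bigl(-\frac{zR'(z)}{R(z)}\Bigr)^{-1}.
    \]
    Each term has positive real part by \eqref{eq:log-derivative}.
\end{proof}

Thus $g_T$ and $g_C$ have holomorphic logarithms on $\C\setminus J$, with imaginary parts $\arg g_T$ and $\arg g_C$ in $(-\pi/2,\pi/2)$. The second step brings in the bound $T\le L$.

\begin{proposition}\label{prop:argument}
    We have $\arg g_T(w)\ge\arg g_C(w)$ for all $w\in\UH$.
\end{proposition}

\begin{proof}
    Let $\omega(w):=\arg\frac{w-L}w\in(0,\pi)$ be the angle subtended by $[0,L]$ at $w\in\UH$. Then $\arg g_C=-\omega/2$. Put $v:=\arg g_T$. Since $T\le L$,
    \[
        \im\Bigl(\frac{w-L}w\,g_T(w)\Bigr)=\im\mean{\frac{w-L}{w-T}}=\mean{\frac{(L-T)\im w}{|w-T|^2}}\ge0.
    \]
    This says that $\sin(v+\omega)\ge0$. As $-\pi/2<v+\omega<3\pi/2$, we conclude that $v\ge-\omega$. We also have $v>-\pi/2$. So the bounded harmonic function $u:=v+\omega/2$ satisfies both
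    \[
        u\ge-\frac\omega2\qquad\text{and}\qquad u\ge\frac{\omega-\pi}2.
    \]
    Now $\omega$ tends to $0$ at the points of $\R\setminus[0,L]$, and to $\pi$ at the points of $(0,L)$. Hence $\liminf u\ge0$ at every boundary point of $\UH$ other than $0$, $L$ and $\infty$. By Lindel\"of's form of the maximum principle, which allows finitely many exceptional boundary points for a bounded harmonic function, $u\ge0$ in $\UH$.
\end{proof}

\section{Proof of Theorem \ref{thm:level}}\label{sec:proof-level}

We use the following standard case of the Nevanlinna representation (see \cite[Chapter 3]{Akhiezer}). Suppose that $G$ is holomorphic on $\C\setminus J$, tends to $0$ at infinity, is real on $\R\setminus J$, and satisfies $\im G\le0$ in $\UH$. Then there is a unique finite positive measure $\mu$ on $J$ such that
\begin{equation}\label{eq:nevanlinna}
    G(w)=\int_J\frac{d\mu(t)}{w-t},\qquad\text{and}\qquad \mu(J)=\lim_{w\to\infty}wG(w).
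\end{equation}
We apply this both to Cauchy transforms and to the logarithm of their quotient, as in the Markov--Krein correspondence \cite{Kerov}.

\begin{proof}[Proof of Theorem \ref{thm:level}]
    Let $U:=\log g_C-\log g_T$. This function is holomorphic on $\C\setminus J$ and real on $\R\setminus J$, and $\im U\le0$ in $\UH$ by Proposition \ref{prop:argument}. By \eqref{eq:expansion} and \eqref{eq:nevanlinna}, there is a positive measure $\nu$ on $J$ with
    \begin{equation}\label{eq:nu}
        U(w)=\int_J\frac{d\nu(t)}{w-t},\qquad \nu(J)=\frac L2-\mean T.
    \end{equation}
    This already shows that $\mean T\le L/2$.

    \smallskip
    \textbf{Step 1: Interpolating between the two distributions.}\\
    For $0\le s\le1$, let $G_s(w):=w^{-1}g_T(w)e^{sU(w)}$. Then
    \[
        G_0(w)=\mean{\frac1{w-T}},\qquad G_1(w)=\mean{\frac1{w-C}},
    \]
    and both have negative imaginary part in $\UH$. For $w\in\UH$, take $\arg w\in(0,\pi)$. The numbers $\arg g_T(w)-\arg w$ and $\arg g_C(w)-\arg w$ are arguments of $G_0(w)$ and $G_1(w)$. They lie in $(-3\pi/2,\pi/2)$ and have negative sine, so they lie in $(-\pi,0)$. Their convex combination with weights $1-s$ and $s$ is an argument of $G_s(w)$. Hence $\im G_s<0$ in $\UH$.

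    Furthermore, $G_s$ is holomorphic on $\C\setminus J$, real on $\R\setminus J$, and $wG_s(w)\to1$ at infinity. So \eqref{eq:nevanlinna} represents $G_s$ by a probability measure $\mu_s$ on $J$. By uniqueness, $\mu_0$ and $\mu_1$ are the distributions of $T$ and $C$ with respect to $d\theta/2\pi$.

    \smallskip
    \textbf{Step 2: Proof of \eqref{eq:domination}.}\\
    First let $\Phi$ be a polynomial that is nondecreasing on $J$, and let $\Gamma$ be a positively oriented circle surrounding $J$. Then $\int\Phi\,d\mu_s=\frac1{2\pi i}\oint_\Gamma\Phi G_s\,dw$. Since $\partial_sG_s=G_sU$, we obtain
    \begin{align*}
        \frac d{ds}\int_J\Phi\,d\mu_s
        &=\int_J\int_J\frac1{2\pi i}\oint_\Gamma\frac{\Phi(w)\,dw}{(w-x)(w-t)}\,d\mu_s(x)\,d\nu(t)\\
        &=\int_J\int_J\frac{\Phi(x)-\Phi(t)}{x-t}\,d\mu_s(x)\,d\nu(t)\ \ge\ 0,
    \end{align*}
    where the quotient means $\Phi'(t)$ when $x=t$. Therefore $\int\Phi\,d\mu_0\le\int\Phi\,d\mu_1$, which is \eqref{eq:domination}.

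    A continuous nondecreasing function on $J$ is the uniform limit of its Bernstein polynomials, and these are nondecreasing on $J$. So \eqref{eq:domination} holds for continuous $\Phi$. For a general nondecreasing $\Phi$, the continuous nondecreasing functions $x\mapsto\delta^{-1}\int_x^{x+\delta}\Phi$ converge boundedly to $\Phi$ as $\delta\to0^+$, outside a countable subset of $J$. Since $\mu_0$ and $\mu_1$ have no atoms, \eqref{eq:domination} follows. The bound on level sets is the case where $\Phi$ is the indicator function of $(\lambda L,\infty)$.

    \smallskip
    \textbf{Step 3: The case of equality.}\\
    Suppose that $\mean T=L/2$. Then $\nu=0$ by \eqref{eq:nu}, so $\mu_0=\mu_1$. With $\alpha$ as in \eqref{eq:R}, Jensen's formula gives
    \[
        \log|\alpha|=\mean{\log|T|}=\mean{\log C}=\log(L/4).
    \]
    Thus the coefficients of $e^{\pm im\theta}$ in $T$ have modulus $L/4$, while the constant term is $L/2$. These three terms already account for
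    \[
        \mean{T^2}=\mean{C^2}=\frac{3L^2}8=\Bigl(\frac L2\Bigr)^2+2\Bigl(\frac L4\Bigr)^2.
    \]
    By Parseval's identity, all other coefficients vanish, so $T(\theta)=\frac L2(1+\cos(m\theta+\gamma))$ for some $\gamma$. Conversely, this polynomial has mean $L/2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:radius}}\label{sec:proof-main}

We return to a self-inversive polynomial $P$, normalized as in \eqref{eq:normalized}.

\begin{proof}[Proof of Theorem \ref{thm:radius}]
    Lemma \ref{lem:first-disc} gives $\rho(P)\ge M/2$ in both cases.

    Suppose that $P$ has a zero off the unit circle. Then $\sigma>0$, because otherwise $P(z)=a_0+\overline{a_0}z^n$, whose zeros all lie on the circle. Also $0\in P(\D)$ by Proposition \ref{prop:image}. So $P(\D)$ contains the whole disc $|w-c|<\sigma$ of Proposition \ref{prop:second-disc}, which proves (1).

    If all zeros of $P$ lie on the unit circle, then $P(\D)$ is contained in the punctured disc $0<|w|<M$. This set contains no disc of radius greater than $M/2$, which proves (2).
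\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Fix $k$ with $|a_k|=A$. In each of the three cases below, we show that $\rho(P)\ge|a_k|$, and that equality forces $P$ to have one of the stated forms.

    \smallskip
    \textbf{Case 1: $P$ has a zero off the unit circle.}\\
    Here $\sigma>0$. If $k\in\{0,n\}$, then Theorem \ref{thm:radius} and \eqref{eq:M-lower} give $\rho(P)\ge M/2>|a_k|$. If $0<k<n$, then $\rho(P)\ge\sigma\ge|a_k|$.

    Suppose that $\rho(P)=|a_k|$. Then $0<k<n$ and $\sigma=|a_k|$, so $a_k$ is the only nonzero coefficient among $a_1,\dots,a_{n-1}$. Since $|a_{n-k}|=|a_k|$, we have $n=2k$ and $P(z)=a_0+a_kz^k+\overline{a_0}z^{2k}$ with $a_k$ real. For this polynomial $M=|a_k|+2|a_0|$. The inequality $|a_k|=\rho(P)\ge M/2$ now gives $|a_k|\ge2|a_0|$.

    \smallskip
    \textbf{Case 2: all zeros of $P$ lie on the unit circle, and $k\ne n/2$.}\\
    Here $a_0a_n\neq0$ and $\rho(P)=M/2$. The function $|P(e^{i\theta})|^2=e^{-in\theta}P(e^{i\theta})^2$ is a real trigonometric polynomial of degree $n$ with only real zeros. Theorem \ref{thm:level} with $L=M^2$ gives
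    \[
        2|a_k|^2=|a_k|^2+|a_{n-k}|^2\le\sum_{j=0}^n|a_j|^2=\mean{|P(e^{i\theta})|^2}\le\frac{M^2}2=2\rho(P)^2.
    \]
    If $\rho(P)=|a_k|$, then $a_k$ and $a_{n-k}$ are the only nonzero coefficients. As $a_0\ne0$, this means that $P(z)=a_0+a_nz^n$.

    \smallskip
    \textbf{Case 3: all zeros of $P$ lie on the unit circle, and $k=n/2$.}\\
    Again $\rho(P)=M/2$. Since $a_k$ is real, we can choose the sign in $T(\theta):=\pm e^{-ik\theta}P(e^{i\theta})$ so that $\mean T=|a_k|$. This $T$ is a real trigonometric polynomial of degree $k$ with only real zeros, and $T\le M$. Theorem \ref{thm:level} gives $|a_k|\le M/2=\rho(P)$. If equality holds, then $T(\theta)=\frac M2(1+\cos(k\theta+\gamma))$. Hence $P(z)=a_0+a_kz^k+a_nz^n$ with $|a_k|=2|a_0|$.

    \smallskip
    It remains to check that the listed polynomials give equality. If $P(z)=a_0+a_nz^n$, then $P(\D)$ is itself a disc of radius $|a_n|=A$. Now let $n=2m$ and $P(z)=a_0+a_mz^m+a_nz^n$ with $|a_m|\ge2|a_0|$, so that $A=|a_m|$. Then $z_j^{\,m}=\pm e^{i\phi}$, and both signs occur. Therefore
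    \[
        h(\phi)=|a_m|+2\re(a_0e^{-i\phi})\ge0.
    \]
    By Proposition \ref{prop:image}, the line $e^{i\phi}\R$ meets $P(\D)$ within a segment of length $h(\phi)+h(\phi+\pi)=2|a_m|$. Every disc has a diameter lying on some line through the origin. Hence $\rho(P)\le|a_m|=A$, which completes the proof.
\end{proof}

\end{document}
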